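\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}{Lemma}[section]
\newtheorem{defin}{Definition}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\h{{\rm h}}
\def\cD{\mathcal D}
\def\wh{\widehat}
\def\eqdefa{\buildrel\hbox{\footnotesize def}\over =}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[One velocity component near blow-up]
{A short proof of the logarithmic lower bound for one velocity component
near a Navier-Stokes blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chemin, Gallagher and Zhang showed that, if a solution of the
three-dimensional Navier-Stokes equations blows up, then the
$\dot H^{\frac12}$ norm of each component of the velocity obeys a
logarithmic lower bound. We give a short proof of this theorem, in a
slightly sharper form, and of the two other blow-up criteria of their paper.
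Anisotropic Littlewood-Paley theory and paraproducts are replaced by the
Cauchy-Schwarz inequality in Fourier variables and one elementary integral
in the plane.
\end{abstract}

\maketitle

\noindent{\sl Keywords:} Navier-Stokes equations, one-component blow-up
criteria, weighted convolution estimates

\smallskip
\noindent{\sl AMS Subject Classification:} 35Q30, 76D03

\section{Introduction}

This note is about the size of a single component of the velocity when a
singularity forms in the system
\[
(NS)\qquad
\partial_t v+v\cdot\nabla v-\Delta v+\nabla p=0,\qquad
\dive v=0,\qquad v|_{t=0}=v_0,
\]
posed in $\R^3$. The set of solutions is invariant under rotations and under
the scaling $v\mapsto v_\lambda(t,x)\eqdefa\lambda v(\lambda^2t,\lambda x)$.

We take for granted the classical local theory (see \cite{Leray,FK,BCD}). A
divergence free field $v_0$ in $\dot H^1$ generates a unique maximal solution
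$v$ in $C([0,T^\star[;\dot H^1)$, and both $\nabla v$ and $\partial_tv$ are
continuous from $]0,T^\star[$ to every space $H^k$. If $T^\star$ is finite,
then
\begin{equation}\label{leray}
\|\nabla v(t)\|_{L^2}^4\geq \frac c{T^\star-t}\,.
\end{equation}
If $v_0$ also belongs to $L^2$, the energy inequality bounds the dissipation
still to come:
\begin{equation}\label{energy}
\cD(t)\eqdefa\int_t^{T^\star}\|\nabla v(t')\|_{L^2}^2\,dt'
\leq\frac12\|v(t)\|_{L^2}^2 .
\end{equation}

The study of blow-up through one component $v\cdot\sigma$, with $\sigma$ in
the unit sphere $\mathbb S^2$, goes back to J.~Neustupa and P.~Penel
\cite{NP}; see also \cite{KZ,CT}. In scaling invariant norms, it is known that
\begin{equation}\label{finitep}
T^\star<\infty\ \Longrightarrow\
\int_0^{T^\star}\|v(t)\cdot\sigma\|_{\dot H^{\frac12+\frac2p}}^p\,dt=\infty .
\end{equation}
Under an integrability assumption on the initial vorticity, this is due to
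J.-Y.~Chemin and P.~Zhang \cite{CZ} for $4<p<6$, to the same authors and
Z.~Zhang \cite{CZZ} for $4<p<\infty$, and to B.~Han, Z.~Lei, D.~Li and N.~Zhao
\cite{HLLZ} for $2\leq p<\infty$. Extensions to moving directions and to Besov
norms can be found in \cite{LZ,LYZ,GXZ}.

For $p=\infty$, the counterpart of \eqref{finitep} would be a one-component
version of the theorem of L.~Escauriaza, G.~Seregin and V.~\v Sver\'ak
\cite{ESS}. To our knowledge it is open even whether
$\|v(t)\cdot\sigma\|_{\dot H^{\frac12}}$ can tend to zero at a blow-up time.
J.-Y.~Chemin, I.~Gallagher and P.~Zhang \cite{CGZ} ruled out any decay faster
than a logarithmic one. Our main object is a simple proof of their theorem, in
the following form.

\begin{theo}\label{main}
There is a constant $c_0>0$ with the following property. If $v_0$ belongs to
$H^1(\R^3)$ and $T^\star$ is finite, then for all $\sigma$ in $\mathbb S^2$ and
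all $t$ in $[0,T^\star[$,
\[
\sup_{t'\in[t,T^\star[}\|v(t')\cdot\sigma\|_{\dot H^{\frac12}}
\geq c_0\log^{-\frac12}\Bigl(e+\frac{\cD(t)^2}{T^\star-t}\Bigr)
\geq c_0\log^{-\frac12}\Bigl(e+\frac{\|v(t)\|_{L^2}^4}{T^\star-t}\Bigr).
\]
\end{theo}

The second inequality is just \eqref{energy}, and the resulting bound is the
one in \cite{CGZ}. The first is a little more precise: its right-hand side
stays away from zero when the blow-up occurs at the rate \eqref{leray}.

The same argument gives the two other theorems of \cite{CGZ}. One of them is
stated in terms of the following norm.

\begin{defin}
For $E>0$ and $\sigma$ in $\mathbb S^2$, let
\[
\|a\|^2_{\dot H^{\frac12}_{\log_\sigma,E}}\eqdefa
\int_{\R^3}|\xi|\,\log\bigl(e+E\,|\xi-(\xi\cdot\sigma)\sigma|\bigr)\,
|\wh a(\xi)|^2\,d\xi .
\]
\end{defin}

\begin{theo}\label{thlog}
There is a constant $c_0>0$ such that, if $v_0$ belongs to $H^1(\R^3)$ and
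$T^\star$ is finite, then for all $E>0$ and all $\sigma$ in $\mathbb S^2$,
\[
\limsup_{t\to T^\star}\|v(t)\cdot\sigma\|_{\dot H^{\frac12}_{\log_\sigma,E}}
\geq c_0 .
\]
\end{theo}

\begin{theo}\label{thp2}
If $v_0$ belongs to $\dot H^1(\R^3)$, then \eqref{finitep} holds with $p=2$
for all $\sigma$ in $\mathbb S^2$.
\end{theo}

We keep the starting point of \cite{CGZ}. This consists of the energy estimate
for the horizontal gradient, used before in \cite{KZ,CT}, the isolation of one
difficult trilinear term, and the use of \eqref{energy} to pay for low
horizontal frequencies. In \cite{CGZ} the difficult term is estimated three
times, once for each theorem, by means of frequency truncations, anisotropic
Bernstein and trace inequalities, product laws and Bony's decomposition.
H.~Houamed \cite{Houamed} obtains a variant of Theorem~\ref{thlog}, with the
logarithmic weight in the direction of $\sigma$, using paraproducts in both the
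horizontal and the vertical variables.

Two observations make these tools unnecessary for the three theorems above.
First, a single application of the Cauchy-Schwarz inequality in Fourier
variables bounds the difficult term, and yields exactly the weight of
Theorem~\ref{thlog}. The device itself is standard for dispersive equations;
see C.~Kenig, G.~Ponce and L.~Vega \cite{KPV} and T.~Tao \cite{Tao}. Second,
Theorem~\ref{main} needs no estimate of its own. It follows by reading that
bound at one well chosen time, and splitting the logarithm in the manner of
H.~Brezis and T.~Gallouet \cite{BG}.

Section~\ref{sec2} derives the theorems from two estimates at fixed time, which
are proved in Section~\ref{sec3}. Theorems~\ref{main} and~\ref{thlog} use only
the first of them.

\section{Proof of the theorems}\label{sec2}

After a rotation, $\sigma=e_3$. We write $\xi_\h=(\xi_1,\xi_2)$,
$\nabla_\h=(\partial_1,\partial_2)$ and
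\[
L(r)\eqdefa\log(e+r),\qquad
\|a\|_{\log}^2\eqdefa\int_{\R^3}|\xi|\,L(|\xi_\h|)\,|\wh a(\xi)|^2\,d\xi .
\]
The Fourier transform is unitary, and $A\lesssim B$ means $A\leq CB$ with an
absolute constant $C$. As $\xi_3\wh v^3=-\xi_1\wh v^1-\xi_2\wh v^2$, we have
\begin{equation}\label{div}
|\xi|\,|\wh v^3(\xi)|\leq|\xi_\h|\,|\wh v(\xi)| .
\end{equation}

Assume that $T^\star$ is finite. Then $\cD$ is finite: this is \eqref{energy}
for data in $H^1$, and it is checked in the proof of Theorem~\ref{thp2} for data
in $\dot H^1$. On $]0,T^\star[$, set
\[
Y\eqdefa\|\nabla_\h v\|_{L^2}^2+2\cD\qquad\hbox{and}\qquad
F\eqdefa\|\nabla\nabla_\h v\|_{L^2}^2+\|\nabla v\|_{L^2}^2 .
\]
Applying $\partial_i$ to $(NS)$ and testing against $\partial_iv$ gives
\begin{equation}\label{di}
\frac12\frac d{dt}\|\partial_iv\|_{L^2}^2+\|\nabla\partial_iv\|_{L^2}^2
=-\sum_{j,k=1}^3\int_{\R^3}\partial_iv^j\,\partial_jv^k\,\partial_iv^k\,dx .
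\end{equation}
We draw two consequences from this identity.

First we sum over $i=1,2,3$. Because
$\partial_3v^3=-\partial_1v^1-\partial_2v^2$, each product on the right has a
factor bounded by $2|\nabla_\h v|$. The sum of these integrals is thus at most
\[
C\|\nabla_\h v\|_{L^2}\|\nabla v\|_{L^4}^2
\lesssim Y^{\frac12}\|\nabla v\|_{L^2}^{\frac12}\|\nabla^2v\|_{L^2}^{\frac32},
\]
and Young's inequality gives
$\frac d{dt}\|\nabla v\|_{L^2}^2\lesssim Y^2\|\nabla v\|_{L^2}^2$. By Gronwall's
lemma and \eqref{leray},
\begin{equation}\label{unbounded}
\limsup_{t\to T^\star}Y(t)=\infty .
\end{equation}

Next we sum over $i=1,2$ only. Since $\cD'=-\|\nabla v\|_{L^2}^2$, we find
\begin{equation}\label{Y}
\frac12Y'+F=-J-R\qquad\hbox{with}\qquad
J\eqdefa\sum_{i=1}^2\sum_{k=1}^3\int_{\R^3}
\partial_iv^3\,\partial_3v^k\,\partial_iv^k\,dx ,
\end{equation}
where $R$ collects the terms with $j\leq2$. We claim that $R$ is a fixed linear
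combination of integrals
\begin{equation}\label{R}
\int_{\R^3}\partial_\ell v^3\;b\,c\,dx,\qquad
1\leq\ell\leq3,\quad b\hbox{ and }c\hbox{ entries of }\nabla_\h v .
\end{equation}
This is clear for the terms with $k=3$. For the others, consider the matrix
$A=(\partial_iv^j)_{1\leq i,j\leq2}$. The Cayley-Hamilton identity
$A^2=(\tr A)A-(\det A)\,{\rm Id}$ gives
\[
\sum_{i,j,k=1}^2A_{ij}A_{jk}A_{ik}=(\tr A)\bigl(|A|^2-\det A\bigr),
\]
and $\tr A=-\partial_3v^3$, whence the claim.

The following estimate is proved in Section~\ref{sec3}.

\begin{lemme}\label{lem1}
There is an absolute constant $C_0$ such that
$|J|+|R|\leq C_0\|v^3\|_{\log}\,F$.
\end{lemme}

In view of \eqref{Y}, it implies that
\begin{equation}\label{key}
Y'(t)>0\ \Longrightarrow\ \|v^3(t)\|_{\log}>C_0^{-1}.
\end{equation}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
Both $\|v^3\|_{\dot H^{\frac12}}$ and $\cD(t)^2/(T^\star-t)$ are scaling
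invariant, so we may assume that $t=0$ and $T^\star=1$. Let $d\eqdefa\cD(0)$,
which is positive. As $d$ is the mean value of $\|\nabla v\|_{L^2}^2$ on
$]0,1[$, there is a time $t_0$ in this interval with
$\|\nabla v(t_0)\|_{L^2}^2\leq d$, and then $Y(t_0)\leq3d$. By
\eqref{unbounded}, $Y$ later reaches the value $4d$. Before it first does so,
there is a time $t_1$ with
\[
Y'(t_1)>0\qquad\hbox{and}\qquad Y(t_1)\leq4d .
\]
For any $K>0$ we have $e+r\leq(e+K)(1+r/K)$, hence $L(r)\leq L(K)+r/K$. Using
\eqref{key} and then \eqref{div}, we get
\[
C_0^{-2}\leq\|v^3(t_1)\|_{\log}^2
\leq L(K)\|v^3(t_1)\|_{\dot H^{\frac12}}^2+\frac1K\|\nabla v^3(t_1)\|_{L^2}^2
\leq L(K)\|v^3(t_1)\|_{\dot H^{\frac12}}^2+\frac{4d}K\,.
\]
Choose $K=8C_0^2d$. The last term equals $C_0^{-2}/2$, and
$L(K)\lesssim L(d^2)$. Therefore
$1\lesssim L(d^2)\|v^3(t_1)\|_{\dot H^{\frac12}}^2$, which is the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thlog}}]
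Replacing $v$ by $v_\lambda$ with $\lambda=E$, we may assume that $E=1$. By
\eqref{unbounded}, $Y'$ is positive at times arbitrarily close to $T^\star$,
and \eqref{key} gives the result with $c_0=C_0^{-1}$.
\end{proof}

The last theorem rests on a second estimate, also proved in Section~\ref{sec3}.

\begin{lemme}\label{lem2}
There is an absolute constant $C$ such that
$|J|+|R|\leq F+C\|v^3\|_{\dot H^{\frac32}}^2\,Y L(Y)$.
\end{lemme}

\begin{proof}[Proof of Theorem~{\rm\ref{thp2}}]
Let $T^\star$ be finite and fix $t_0$ in $]0,T^\star[$. We first check that
$\cD$ is finite even if $v_0$ is not in $L^2$. To this end we subtract a regular
field from $v$, as is customary (compare \cite{GXZ}). Let $h=v(t_0)$ and
$w=v-h$. Then $w$ is $C^1$ from $[t_0,T^\star[$ to $H^1$, because
$\partial_tv$ is continuous with values in $H^1$. Testing $(NS)$ against $w$
gives
\begin{align*}
\frac12\frac d{dt}\|w\|_{L^2}^2+\|\nabla v\|_{L^2}^2
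&=(\nabla v|\nabla h)_{L^2}-(v\cdot\nabla h|w)_{L^2}\\
&\lesssim\|\nabla v\|_{L^2}
\bigl(\|\nabla h\|_{L^2}+\|\nabla h\|_{L^3}\|w\|_{L^2}\bigr).
\end{align*}
Young's inequality and Gronwall's lemma show that $\cD(t_0)$ is finite.

Now \eqref{Y} and Lemma~\ref{lem2} yield
\[
\frac d{dt}\log L(Y)=\frac{Y'}{(e+Y)L(Y)}\lesssim\|v^3\|_{\dot H^{\frac32}}^2 .
\]
By \eqref{unbounded}, the right-hand side cannot be integrable on
$[t_0,T^\star[$.
\end{proof}

\section{Proof of the two lemmas}\label{sec3}

Let $a$, $b$, $c$ be real functions in $H^2(\R^3)$, and let $m$ and $n$ be
weights on $\R^3$, positive and finite almost everywhere. By Plancherel's
formula,
\[
\Bigl|\int_{\R^3}abc\,dx\Bigr|\leq\iint
\frac{|\wh a(\xi)|}{\sqrt{m(\eta)\,n(\xi-\eta)}}\cdot
\sqrt{m(\eta)\,n(\xi-\eta)}\;|\wh b(\eta)|\,|\wh c(\xi-\eta)|\,d\eta\,d\xi ,
\]
and the Cauchy-Schwarz inequality in $\R^6$ gives
\begin{equation}\label{CS}
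\Bigl|\int_{\R^3}abc\,dx\Bigr|^2\leq
\int_{\R^3}\Bigl(\frac1m*\frac1n\Bigr)|\wh a|^2\,d\xi\,
\int_{\R^3}m\,|\wh b|^2\,d\xi\,\int_{\R^3}n\,|\wh c|^2\,d\xi .
\end{equation}

The logarithm comes from the following integral. For $\mu\geq0$ and $\xi_\h$ in
$\R^2$ such that $r\eqdefa\mu+|\xi_\h|$ is positive,
\begin{equation}\label{W}
W_\mu(\xi_\h)\eqdefa\int_{\R^2}\frac{dy}{(1+|y|^2)(\mu+|\xi_\h-y|)}
\leq16\pi\,\frac{L(r)}r\,.
\end{equation}
Indeed, on the disc $|y|\leq r/2$ we have $\mu+|\xi_\h-y|\geq r/2$, so this disc
contributes at most $2\pi r^{-1}\log(1+r^2/4)\leq4\pi L(r)/r$. Outside it, the
integrand is at most $4r^{-2}|\xi_\h-y|^{-1}$ where $|\xi_\h-y|\leq r/2$, and at
most $|y|^{-3}+|\xi_\h-y|^{-3}$ elsewhere. These two regions contribute at most
$4\pi/r$ and $8\pi/r$ respectively, and \eqref{W} follows since $L\geq1$.

\begin{proof}[Proof of Lemma~{\rm\ref{lem1}}]
For a term of $J$, we use \eqref{CS} with
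\[
a=\partial_iv^3,\quad b=\partial_3v^k,\quad c=\partial_iv^k,\qquad
m=1+|\xi_\h|^2,\quad n=|\xi|^2 .
\]
Each of the last two integrals in \eqref{CS} is at most $F$. The weight $m$ does
not depend on $\xi_3$, and $\int_\R|\xi|^{-2}d\xi_3=\pi/|\xi_\h|$. Thus
$\frac1m*\frac1n=\pi W_0(\xi_\h)$, and \eqref{W} gives
\[
J^2\lesssim F^2\int_{\R^3}\frac{L(|\xi_\h|)}{|\xi_\h|}\,
|\xi_\h|^2\,|\wh v^3(\xi)|^2\,d\xi\leq F^2\|v^3\|_{\log}^2 .
\]
For an integral of the form \eqref{R}, we take $a=\partial_\ell v^3$ and
$m=n=|\xi|^2$. The convolution $|\xi|^{-2}*|\xi|^{-2}$ is finite away from the
origin, radial and homogeneous of degree $-1$, so it equals $C|\xi|^{-1}$. Hence
$|R|\lesssim F\|v^3\|_{\dot H^{\frac12}}\leq F\|v^3\|_{\log}$.
\end{proof}

\begin{proof}[Proof of Lemma~{\rm\ref{lem2}}]
Write $V\eqdefa\|v^3\|_{\dot H^{\frac32}}$. By \eqref{R} and the H\"older and
Sobolev inequalities,
\[
|R|\lesssim\|\nabla v^3\|_{L^3}\|\nabla_\h v\|_{L^2}\|\nabla_\h v\|_{L^6}
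\lesssim V\,Y^{\frac12}F^{\frac12}.
\]
For a term of $J$, we let $\mu\geq1$ and exchange the roles of $a$ and $c$:
\[
a=\partial_iv^k,\quad b=\partial_3v^k,\quad c=\partial_iv^3,\qquad
m=1+|\xi_\h|^2,\quad n=(\mu+|\xi_\h|)\frac{|\xi|^3}{|\xi_\h|^2}\,.
\]
Since $\int_\R|\xi|^{-3}d\xi_3=2/|\xi_\h|^2$, we have
$\frac1m*\frac1n=2W_\mu(\xi_\h)$. This is at most $32\pi L(\mu)/\mu$, because
$L(r)/r$ is decreasing. Moreover, by \eqref{div},
\[
\int_{\R^3}n\,|\wh c|^2\,d\xi
\leq\int_{\R^3}\bigl(\mu|\xi|^3+|\xi|^4\bigr)|\wh v^3|^2\,d\xi\leq\mu V^2+F .
\]
So \eqref{CS} gives $J^2\lesssim\mu^{-1}L(\mu)\,YF\,(\mu V^2+F)$. Altogether,
for an absolute constant $C_1$,
\[
|J|+|R|\leq C_1\bigl(YL(\mu)\bigr)^{\frac12}\,VF^{\frac12}
+C_1\Bigl(\frac{YL(\mu)}\mu\Bigr)^{\frac12}F .
\]
Choose $\mu=(1+8C_1^2Y)^2$. As $L(\mu)\leq2\sqrt\mu$, the last term is at most
$F/2$. The first is at most $F/2+C_1^2V^2YL(\mu)/2$, and
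$L(\mu)\lesssim L(Y)$. This proves the lemma.
\end{proof}

\end{document}
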